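\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\Rb{\mathbb{R}}
\newcommand{\rk}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\title{Reduction of cluster iteration maps by a matrix congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cruz and Sousa-Dias that the iteration map of a mutation-periodic quiver, of any period, reduces to a symplectic map in dimension equal to the rank of the quiver's matrix. Both exchange relations are written in terms of the same two vectors, which turns the transformation law of the matrix into a one-line identity. The existence of the reduced map and its symplectic character are then two blocks of one matrix equation. Only the chain rule and the normal form of a skew-symmetric matrix are used.
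\end{abstract}

\medskip

\noindent {\it MSC 2020:} 53D20; 13F60, 39A20.\\
{\it Keywords:} cluster maps, periodic quivers, symplectic reduction, Jacobian matrices.

\section{Introduction}

A quiver which returns to itself, up to a rotation of the labels, after $m$ Fomin--Zelevinsky mutations \cite{FZ} determines a system of recurrence relations, and hence a map $\varphi$ to be iterated. This construction is due to Fordy and Marsh \cite{FM}. For $m=1$, Fordy and Hone \cite{FH} reduced $\varphi$ to a symplectic map in dimension $\rk B$, where $B$ is the matrix of the quiver. Cruz and Sousa-Dias \cite[Theorem~2]{CS} obtained such a reduction, on the positive orthant, for every $m$.

The earlier arguments go through the 2-form with coefficient matrix $B$, studied by Gekhtman, Shapiro and Vainshtein \cite{GSV} and by Fock and Goncharov \cite{FG}. They have three parts. First, the form is shown to be invariant. This is done by separating the entries of $B$ according to their signs in \cite[Theorem~2.1]{GSV}, \cite[Lemma~2]{CS} and \cite[Lemma~1.1]{HK}. In \cite{FG}, which gives the most economical route known to us, it is done by changing a lattice basis and using the Steinberg relation. Second, $\varphi$ is shown to descend to a quotient. Here \cite{CS} uses Darboux's theorem, an exterior power and minors; \cite{FG} and \cite{FH} compute how monomial coordinates on the quotient transform; and \cite{GSV} and \cite{CMS2} use the null foliation. Third, the invariance of the form is transferred to the quotient.

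Our aim is a simpler proof of the theorem of \cite{CS}, stated below as Theorem~\ref{main}. It rests on two observations.
\begin{itemize}
\item[(i)] Both exchange relations are built from one pair of vectors $b,c$. The matrix changes by $cb^T-bc^T$, and the logarithm of the mutated variable changes by a function whose gradient is $c$ plus a multiple of $b$. That multiple cancels by skew-symmetry. This replaces the first part, with no distinction of signs.
\item[(ii)] Once $B$ is in normal form, one block of the resulting equation says that the reduced map is symplectic and the next says that it is well defined. This replaces the second and third parts, and the conclusion is global.
\end{itemize}
Thus we need no foliation, no mutation rule for coordinates on the quotient and no computation with differential forms. The statements proved are known; the contribution is the derivation, whose precedents are recorded in Remarks~\ref{credit1} and~\ref{credit2}.

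Section~\ref{sec2} fixes the definitions. Sections~\ref{sec3} and~\ref{sec4} carry out (i) and (ii); the remarks in them are not needed for the proof. Section~\ref{sec5} computes a reduced map in an example.

\section{Mutation-periodic quivers and their iteration maps}\label{sec2}

We identify a quiver on $N$ nodes, without loops or 2-cycles, with its skew-symmetric integer matrix $B=[b_{il}]$. The {\it mutation} $\mu_j$ at node $j$ replaces $B$ by the skew-symmetric matrix $B'$ with entries
\begin{equation}\label{mutB}
b'_{il}=\begin{cases}
-b_{il}, & i=j \text{ or } l=j,\\
b_{il}+\frac12\left(|b_{ij}|\,b_{jl}+b_{ij}\,|b_{jl}|\right), & \text{otherwise}.
\end{cases}
\end{equation}
On a cluster $\mathbf u\in\Rb_+^N$, where $\Rb_+=(0,\infty)$, it changes only the variable $u_j$, to
\begin{equation}\label{mutu}
u'_j=\frac{A^++A^-}{u_j},\qquad A^{\pm}=\prod_{l=1}^N u_l^{(|b_{jl}|\pm b_{jl})/2}.
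\end{equation}
Let $\sigma$ be the permutation matrix with $\sigma(u_1,\ldots,u_N)=(u_2,\ldots,u_N,u_1)$, so that $\sigma^T=\sigma^{-1}$. Put $B_0=B$ and $B_i=\mu_i(B_{i-1})$, nodes being read modulo $N$.

\begin{definition}
The quiver is {\it $m$-periodic} if $m$ is the least positive integer with
\begin{equation}\label{per}
B_m=\sigma^{-m}B\,\sigma^m .
\end{equation}
Its {\it iteration map} is
\begin{equation}\label{iter}
\varphi=\sigma^m\circ\mu_m\circ\cdots\circ\mu_1:\Rb_+^N\longrightarrow\Rb_+^N,
\end{equation}
where $\mu_i$ is formed with the matrix $B_{i-1}$.
\end{definition}

\begin{example}\label{ex1}
For a positive integer $r$, the matrix
$$
B=\begin{bmatrix}
0&-r&r&0\\
r&0&-r^2&r\\
-r&r^2&0&-r\\
0&-r&r&0
\end{bmatrix}
$$
has rank 2 and represents a 2-periodic quiver. Its iteration map, studied in \cite{CMS1}, is
$$
\varphi(\mathbf u)=(u_3,u_4,u_5,u_6),\qquad u_5=\frac{u_2^r+u_3^r}{u_1},\quad u_6=\frac{u_4^r+u_5^r}{u_2}.
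$$
\end{example}

Vectors are columns, and $\log$, $\exp$ and $|\cdot|$ act on them entrywise. We work in the coordinates $v=\log\mathbf u\in\Rb^N$, in which a map $f$ of $\Rb_+^N$ becomes $\tilde f=\log\circ f\circ\exp$. Its Jacobian matrix is denoted by $D\tilde f$.

\section{Jacobian matrices and periodic quivers}\label{sec3}

\begin{theorem}\label{cong}
If $B$ represents an $m$-periodic quiver with iteration map $\varphi$, then at every point of $\Rb^N$
\begin{equation}\label{congeq}
(D\tilde\varphi)^T\,B\,D\tilde\varphi=B.
\end{equation}
\end{theorem}

We first treat a single mutation.

\begin{lemma}\label{one}
Let $B'=\mu_j(B)$, and let $M=D\tilde\mu_j$ at any point. Then $M^TB'M=B$.
\end{lemma}

\begin{proof}
Let $e$ be the $j$th standard basis vector, and put
$$
b=(b_{j1},\ldots,b_{jN})^T,\qquad c=\tfrac12|b|-2e,\qquad h(s)=\log\left(e^{s/2}+e^{-s/2}\right).
$$
The exchange relations \eqref{mutB} and \eqref{mutu} read
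\begin{equation}\label{both}
B'=B+cb^T-bc^T,\qquad \tilde\mu_j(v)=v+\left(c^Tv+h(b^Tv)\right)e .
\end{equation}
Indeed, the $(i,l)$ entry of $cb^T-bc^T$ is $c_ib_{jl}+b_{ij}c_l$, where $c_j=-2$ and $c_i=\frac12|b_{ij}|$ for $i\ne j$; and $\log A^\pm=\frac12|b|^Tv\pm\frac12b^Tv$.

Hence $M=I+ew^T$, where $w=c+tb$ and $t$ is the scalar $h'(b^Tv)$. By \eqref{mutB} we have $B'e=b$, $e^TB'=-b^T$ and $e^TB'e=0$. Therefore
$$
M^TB'M=B'-(wb^T-bw^T)=B'-(cb^T-bc^T)=B. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cong}]
By the chain rule, $D\tilde\varphi=\sigma^mM_m\cdots M_1$, where $M_i$ is the Jacobian matrix of $\tilde\mu_i$ at the point to which it is applied. Now $(\sigma^m)^TB\sigma^m=B_m$ by \eqref{per}, and $M_i^TB_iM_i=B_{i-1}$ for $i=m,\ldots,1$ by Lemma~\ref{one}.
\end{proof}

\begin{rem}\label{credit1}
Lemma~\ref{one} is the matrix form of the compatibility of the 2-form with mutations \cite{GSV}. As a statement about Jacobian matrices, it is a special case of the cluster formula of Cao and Li \cite[Theorem~3.5]{CL}. The idea of writing matrix mutation as a congruence appears in \cite{BFZ} and in \cite[\S1.2]{FG}; the constant matrices used there correspond to the limiting values $t=\pm\frac12$. The factorization of $A^++A^-$ as a monomial times a function of $A^+/A^-$ is also standard, and Hone and Kouloukas \cite{HK} showed that invariance depends on nothing else. The saving above comes from treating all values of $t$ at once, starting from $t=0$, where the congruence is the rule \eqref{mutB} exactly as written.
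\end{rem}

\section{Symplectic reduction in logarithmic coordinates}\label{sec4}

\begin{theorem}[Cruz and Sousa-Dias]\label{main}
Let $B$ represent an $m$-periodic quiver with $N$ nodes and iteration map $\varphi$, and suppose $\rk B=2k<N$. There are a surjective submersion $\pi:\Rb_+^N\to\Rb_+^{2k}$ and a smooth map $\hat\varphi:\Rb_+^{2k}\to\Rb_+^{2k}$ such that
$$
\pi\circ\varphi=\hat\varphi\circ\pi\qquad\text{and}\qquad\hat\varphi^*\omega_0=\omega_0,
$$
where
$$
\omega_0=\frac{dy_1}{y_1}\wedge\frac{dy_2}{y_2}+\cdots+\frac{dy_{2k-1}}{y_{2k-1}}\wedge\frac{dy_{2k}}{y_{2k}}.
$$
\end{theorem}

Let $J$ be the $2k\times2k$ block diagonal matrix with blocks $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. It is the matrix of $\omega_0$ in the coordinates $x=\log y$. The one result we quote is the normal form from linear algebra \cite[Theorem~1.1]{CdS}: for every real skew-symmetric matrix $B$ of rank $2k$ there is a real invertible matrix $T$ with
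\begin{equation}\label{normal}
B=T^TKT,\qquad K=\begin{bmatrix}J&0\\0&0\end{bmatrix}.
\end{equation}

\begin{proposition}\label{block}
Let $\Phi$ be a smooth map of $\Rb^{2k}\times\Rb^{N-2k}$ to itself with $(D\Phi)^TK\,D\Phi=K$ everywhere, and let $F(x,z)$ be its first $2k$ components. Then $F(x,z)=F(x,0)$ for all $(x,z)$, and $P=\partial F/\partial x$ satisfies $P^TJP=J$.
\end{proposition}

\begin{proof}
With $R=\partial F/\partial z$, the two upper blocks of the hypothesis are
$$
P^TJP=J,\qquad P^TJR=0 .
$$
By the first, $P^TJ$ is invertible. By the second, $R$ then vanishes identically, so $F$ is constant on each $\{x\}\times\Rb^{N-2k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{congeq} and \eqref{normal}, Proposition~\ref{block} applies to $\Phi=T\circ\tilde\varphi\circ T^{-1}$. Let $C$ consist of the first $2k$ rows of $T$, and define
$$
\pi(\mathbf u)=\exp(C\log\mathbf u),\qquad \hat\varphi(y)=\exp F(\log y,0).
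$$
As $C$ has rank $2k$, the map $\pi$ is a surjective submersion. Writing $T\log\mathbf u=(x,z)$, we have $x=\log\pi(\mathbf u)$ and
$$
\pi(\varphi(\mathbf u))=\exp F(x,z)=\exp F(x,0)=\hat\varphi(\pi(\mathbf u)).
$$
In the coordinates $x=\log y$ the Jacobian matrix of $\hat\varphi$ is $P$, so $P^TJP=J$ says that $\hat\varphi^*\omega_0=\omega_0$.
\end{proof}

\begin{rem}\label{credit2}
The monomial map $\pi$ is the one used in \cite{CS}, and $B$ is also put in block form in \cite[\S2.3]{FH}, in order to construct the reduced 2-form. Proposition~\ref{block} applies to $D\Phi$ the elementary fact that an isometry of a degenerate form is block triangular.
\end{rem}

\begin{rem}
The map $\hat\varphi$ is a diffeomorphism. Indeed, $\varphi$ is a diffeomorphism whose inverse also satisfies \eqref{congeq}. So $\varphi^{-1}$ descends through the same surjection $\pi$, and its reduction is inverse to $\hat\varphi$. Note also that the proof never uses the integrality of $B$, the order of the mutations, the particular permutation $\sigma^m$ or the form of $h$. It applies unchanged to any sequence of mutations that restores a real skew-symmetric matrix up to a permutation of the nodes.
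\end{rem}

\section{Computing the reduced map}\label{sec5}

Any $2k\times N$ matrix $C$ with $C^TJC=B$ may be used to define $\pi$: it has rank $2k$, and every invertible $T$ having it as first $2k$ rows satisfies \eqref{normal}. If $s$ is any right inverse of $\pi$, Theorem~\ref{main} gives
$$
\hat\varphi=\pi\circ\varphi\circ s.
$$
So it suffices to choose $2k$ independent columns of $C$ and to evaluate $\pi\circ\varphi$ with the other $N-2k$ cluster variables equal to 1.

\begin{example}
For the quiver of Example~\ref{ex1} we may take
$$
C=\begin{bmatrix}1&-r&0&1\\0&-r&r&0\end{bmatrix},\qquad
\pi(\mathbf u)=\left(\frac{u_1u_4}{u_2^r},\frac{u_3^r}{u_2^r}\right),\qquad
s(y)=\left(y_1,1,y_2^{1/r},1\right).
$$
With $q=(1+y_2)/y_1$ we find $\varphi(s(y))=(y_2^{1/r},1,q,1+q^r)$, and therefore
$$
\hat\varphi(y_1,y_2)=\left(y_2^{1/r}(1+q^r),\;q^r\right).
$$
In the coordinates $(y_1,y_2^{1/r})$ this is the reduced map found in \cite[\S2.1]{CMS1}.
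\end{example}

\end{document}
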